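# Reconstructing the proton unintegrated gluon distribution from dijet azimuthal correlations: two jet cuts are necessary and sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what dijet azimuthal correlations in DIS and real photoproduction reveal about the unintegrated gluon distribution $f_g(x_g,\kappa^2)$. We use leading-order $k_\perp$-factorization with the exact value of $x_g$ and assume no model for $f_g$. The azimuthal distribution at one cut on the jet transverse momenta never determines $f_g$, even if it is known exactly at all energies. The distributions at two cuts determine it uniquely, under two explicit conditions on the cuts. Same-side dijets alone then fix the hard gluon distribution. For real photons and massless quarks at fixed $x_g$ we obtain a local inversion formula. In particular, the curvature of the azimuthal distribution at $90^\circ$ gives $f_g$ at $\kappa=\sqrt2\,p_{t,cut}$. We also give a model-independent condition for the rise of the same-side jet rate.

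## 1 Introduction

At low $x$ the gluon entering photon-gluon fusion carries a sizeable transverse momentum $\kappa$, so the two jets are not back-to-back. Their azimuthal distribution was proposed as a probe of the unintegrated gluon distribution in Refs. [1,2]. Szczurek, Nikolaev, Schäfer and Speth [3] computed it at all angles in a two-component model. They introduced the same-side fraction $S$ and predicted its rise towards small $x$. H1 observed such a rise in a similar ratio [4], and HERA dijet data have been used to fit parametrized distributions [5].

The calculation of the cross section has advanced considerably since then. In the presence of saturation the process probes the Weizsäcker-Williams distribution [6,7], and next-to-leading corrections are known [8]. Much less is known about the inverse problem. The azimuthal distribution is commonly expected to determine the $\kappa$ dependence of $f_g$, at least in principle [2,9], but we know of no proof or inversion formula. A fully differential measurement would give $f_g$ point by point [10], whereas the azimuthal distribution mixes all $x_g$ and $\kappa$ above a threshold.

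Related questions have been studied for other observables. Inclusive DIS was formulated as an inverse problem for the dipole amplitude in Ref. [11], and uniqueness was proved for massless quarks and amplitudes vanishing at large dipole size [12]. Components invisible to the data occur for generalized parton distributions [13], from where we borrow the word "shadow", and in TMD extractions [14].

In this note we settle the uniqueness question for the observable of Ref. [3]. With one jet cut the expectation above is false. With two cuts it is true, for real and virtual photons and for massive quarks.

## 2 The formalism

Let $a=p_{1\perp}^2$, $b=p_{2\perp}^2$ and $c=\cos\phi$, where $\phi$ is the azimuthal angle between the jets. The squared gluon transverse momentum is $k\equiv\kappa^2=a+b+2c\sqrt{ab}$. With a symmetric cut $p\equiv p_{t,cut}$, the cross section $\sigma=\sigma_T+r\sigma_L$, $0\le r\le1$, is [3]

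$$
w\equiv\frac{d\sigma}{d\phi}=\int_{p^2}^\infty\! da\int_{p^2}^\infty\! db\int_0^1\! dz\;H\,F(x_g,k),\qquad
F=\frac{\alpha_{em}}2\sum_f e_f^2\,\frac{\alpha_sf_g}{\kappa^4},\tag{1}
$$

$$
H=P\left|\frac{\vec p_{1\perp}}{D_1}+\frac{\vec p_{2\perp}}{D_2}\right|^2+(m^2+4rQ^2z^2\bar z^2)\left(\frac1{D_1}-\frac1{D_2}\right)^2 .
$$

Here $\bar z=1-z$, $P=z^2+\bar z^2$, $\varepsilon^2=m^2+z\bar zQ^2$, $D_1=a+\varepsilon^2$ and $D_2=b+\varepsilon^2$. Expanding the square gives

$$
H=\frac{Pk}{D_1D_2}+\frac{B(a-b)^2}{(D_1D_2)^2},\qquad B=m^2+4rQ^2z^2\bar z^2-P\varepsilon^2\le\frac{\varepsilon^2}2 .\tag{2}
$$

The inequality follows from $P\ge1/2$ and $4z\bar z\le1$. The gluon momentum fraction is

$$
x_g=\frac As,\qquad s=W^2+Q^2,\qquad A=\frac{a+m^2}z+\frac{b+m^2}{\bar z}+Q^2=\frac{\bar za+zb+\varepsilon^2}{z\bar z}.\tag{3}
$$

We keep $Q^2\ge0$ and $r$ fixed and give the flavours a common mass $m\ge0$. The coupling may be any positive function of $x_g$, $\kappa^2$ and $Q^2$. Unlike in Ref. [3], its scale does not depend on the individual jet momenta.

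We use angles $0\le\phi\le\phi_0$, with any $0<\phi_0<\pi$. The cuts imply

$$
k\ge v\equiv2p^2(1+c)\ge v_0\equiv4p^2\cos^2(\phi_0/2).
$$

We call $F$ *admissible* if it is continuous for $0<x\le1$, $k\ge v_0$, vanishes for $x>1$, and obeys $|F|\le C(k/x)^N$ for some $N$. No positivity, smoothness or evolution equation is assumed.

For large $\mathrm{Re}\,\omega$ define the moments $w_\omega=\int ds\,s^{-\omega-1}w$ and $F_\omega=\int_0^1dx\,x^{\omega-1}F$. Then

$$
w_\omega(c)=\iint da\,db\;\rho_\omega(a,b,k)F_\omega(k),\qquad \rho_\omega=\int_0^1dz\,HA^{-\omega}.
$$

Since $\rho_\omega$ is symmetric in $a,b$, we may take $b=t^2a$ with $t\ge1$ and double the result. In terms of $q=k/a=1+t^2+2tc$,

$$
w_\omega(c)=\int_v^\infty dk\,K(k,c)F_\omega(k),\tag{4}
$$

$$
K(k,c)=2k\int_{2+2c}^{k/p^2}\frac{dq}{q^2}\,\frac t{t+c}\;\rho_\omega\!\left(\frac kq,\frac{kt^2}q,k\right),\qquad t=\sqrt{q-1+c^2}-c .\tag{5}
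$$

These formulae also define $w_\omega$ at the unphysical values $c>1$. We need two properties of the kernel. The first concerns complex angles. For $U\ge4$ let

$$
\Omega_U=\{\mathrm{Re}\,c>0\}\cup(-1,0]\cup\{iy:\ y^2<U-1\}.
$$

**Lemma 1.** *Let $c\in\Omega_U$. Let $k$ lie on the path that runs straight from $v$ to $p^2U$ and then along the real axis to infinity. Near every such point $K=(k-v)\hat K$, where $\hat K$ is analytic in $k$, $c$ and $\omega$ for $\mathrm{Re}\,\omega>-1$. For real $\omega$, $\hat K(v,c)$ is a positive constant divided by $1+c$. For $\mathrm{Re}\,\omega\ge0$ and $k\to\infty$, $K=O(k^{1-\mathrm{Re}\,\omega})$, locally uniformly in $c$ and $\omega$.*

*Proof.* Integrate in (5) along the corresponding path in $q$. We must show that $q$ and $R=t+c$ do not vanish, and that $\bar za+zb\notin(-\infty,0]$ for $0\le z\le1$. Then $D_1$, $D_2$ and $z\bar zA$ also avoid $(-\infty,0]$.

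For $c\in(-1,0]$ all these quantities are positive. Otherwise, by complex conjugation, assume $\mathrm{Im}\,c\ge0$. On the straight part write $q=\mu(2+2c)+(1-\mu)U$ with $0\le\mu\le1$. The real part of the path is the case $\mu=0$ with a larger $U$. We have

$$
R^2=(c+\mu)^2+d,\qquad t=\mu+\frac d{R+c+\mu},\qquad d=(1-\mu)(U-1+\mu)\ge0 .
$$

Hence $\mathrm{Re}\,R>0$ and $\mathrm{Im}\,R\ge0$. The restriction $y^2<U-1$ is needed here only at $\mu=0$. It follows that $\arg t\in(-\pi/2,0]$.

Each nonzero term of $q/t^2=1+2c/t+1/t^2$ therefore has its argument in $[0,\pi)$. Also $\arg q\in[0,\pi/2)$. Thus $1/q$ and $t^2/q$ lie in the same convex cone, and

$$
\arg\frac{\bar z+zt^2}{q}\in(-\pi,0].\tag{6}
$$

Multiplying by $k$, whose argument is in $[0,\pi/2)$, gives $\arg(\bar za+zb)\in(-\pi,\pi/2)$. This proves analyticity.

At $k=v$ we have $a=b=p^2$, and

$$
\hat K(v,c)=\frac{2p^2}{1+c}\int_0^1 dz\,\frac{PA^{-\omega}}{(p^2+\varepsilon^2)^2}.
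$$

Finally let $k\to\infty$. On a bounded part of the $q$ path, the quantity in (6) stays in a compact subset of the cut plane. At large $q$ we have $a\ge p^2$ and $b/k\to1$. In both regions $|A|\ge\mathrm{const}\cdot k$, while $H$ and $t/R$ are bounded. Since $\int|dq/q^2|$ is finite, the estimate follows. ∎

The second property concerns real $v\ge v_0$ and large complex $\omega$. Put $\ell=\ln v$ and $g(\ln k)=kF_\omega(k)$. Let $A_*=4(p^2+m^2)+Q^2$ and $\nu=4p^2/A_*$.

**Lemma 2.** *There are constants $\omega_0,\gamma,C>0$ with the following property. For $\mathrm{Re}\,\omega\ge\omega_0$ and continuous $g=O(e^{N'\ell})$ with $N'<\gamma\,\mathrm{Re}\,\omega$,*

$$
\frac1{n_\omega}(\partial_\ell-\nu\omega)^2w_\omega=g(\ell)+\int_0^\infty d\xi\,V_\omega(\xi,\ell)\,g(\ell+\xi),\tag{7}
$$

$$
|V_\omega|\le C\left(1+|\omega|\xi+|\omega|^2\xi^3\right)e^{-\gamma\xi\,\mathrm{Re}\,\omega}\qquad(\ell\ge\ln v_0).\tag{8}
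$$

*Here $n_\omega\ne0$ and $V_\omega$ are analytic in $\omega$ and real for real $\omega$.*

*Proof.* In (5) put $k=ve^\xi$, $\beta=p^2/v$ and $q=e^{\theta\xi}/\beta$, with $0\le\theta\le1$. Then $a=p^2e^{(1-\theta)\xi}$, and $t$ solves $t+\beta(t-1)^2=e^{\theta\xi}$. This gives

$$
K=4\xi\int_0^1d\theta\,\frac{at}{1+2\beta(t-1)}\int_0^1dz\,\beta H\,A^{-\omega}.
$$

Because $\beta k=p^2e^\xi$, the integrand is smooth on the closed interval $0\le\beta\le\beta_0=p^2/v_0$.

Let $m_1^2=a+m^2$, $m_2^2=b+m^2$ and $z/\bar z=(m_1/m_2)e^{u}$. Then

$$
A=A_{min}+4m_1m_2\sinh^2(u/2),\qquad A_{min}=(m_1+m_2)^2+Q^2 .
$$

Define $\Sigma=\ln(A_{min}/A_*)$, and define $\zeta$, with the sign of $u$, by $A=A_{min}e^{\zeta^2}$. We obtain

$$
K=\xi A_*^{-\omega}\int_0^1d\theta\,e^{-\omega\Sigma}\int_{-\infty}^\infty d\zeta\,e^{-\omega\zeta^2}E(\xi,\theta,\beta,\zeta).\tag{9}
$$

The substitutions are explicit and smooth, and their denominators are bounded away from zero. So $\Sigma$, $E$ and their derivatives up to any fixed order are bounded by $Ce^{C(\xi+\zeta^2)}$. At $\xi=0$, $E=E_0(\zeta)>0$ is independent of $\theta$ and $\beta$.

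Two facts about $\Sigma$ are needed. First, $t=1+\theta\xi+O(\xi^2)$, so $a+b=2p^2(1+\xi)+O(\xi^2)$. Since $(m_1+m_2)^2=2(a+b)+4m^2-(m_1-m_2)^2$,

$$
\Sigma=\nu\xi+O(\xi^2),\tag{10}
$$

with a slope independent of $\theta$ and $\beta$.

Second, take an integer $j\ge2$ with $j(j-1)/2\ge\beta_0$. Then $t^j\ge e^{\theta\xi}$, and so $b\ge p^2e^{2\xi/j}$. The bound $A_{min}\ge A_*+b-p^2$ and concavity of the logarithm give

$$
\Sigma\ge2\gamma\xi,\qquad\gamma=p^2/(jA_*).\tag{11}
$$

For the $\zeta$ integral, suppose a function $h$ and its first three derivatives are bounded by $Me^{C\zeta^2}$. Then, uniformly for $\mathrm{Re}\,\omega\ge2C+2$,

$$
\sqrt{\omega/\pi}\int d\zeta\,e^{-\omega\zeta^2}h(\zeta)=h(0)+O(M|\omega|^{-1/2}).\tag{12}
$$

Indeed, the Fourier transform of $e^{-(C+1)\zeta^2}h$ is $O(M(1+|\eta|)^{-3})$. Eq. (12) follows from Parseval's identity and $|e^{-\eta^2/4\omega'}-1|\le|\eta|\,|\omega'|^{-1/2}$, where $\omega'=\omega-C-1$.

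Set $n_\omega=A_*^{-\omega}\int d\zeta\,e^{-\omega\zeta^2}E_0$. By (12) it has no zeros if $\omega_0$ is large. Eq. (9) becomes

$$
K=n_\omega\,\xi e^{-\nu\omega\xi}\,Y,\qquad Y=\int_0^1d\theta\,e^{-\omega(\Sigma-\nu\xi)}Z_\omega(\xi,\theta,\beta).
$$

Here $Z_\omega=1$ at $\xi=0$. By (12), $Z_\omega$ and its first two derivatives are bounded by $Ce^{C\xi}$ uniformly in $\omega$.

At fixed $k$, $\partial_\ell$ acts as $-\mathcal D$, where $\mathcal D=\partial_\xi+\beta\partial_\beta$. Differentiating (4) twice gives (7) with

$$
V_\omega=e^{-\nu\omega\xi}\left(2\mathcal DY+\xi\mathcal D^2Y\right).
$$

By (10), $|\mathcal D(\Sigma-\nu\xi)|\le C\xi e^{C\xi}$, while $|\mathcal D^2(\Sigma-\nu\xi)|\le Ce^{C\xi}$. Together with (11), this yields (8) once $\gamma\omega_0$ exceeds the constant in the exponent. ∎

## 3 Results

### 3.1 Dijets with one cut

**Theorem 1.** *For every cut $p$ there is an infinite-dimensional space of admissible functions $\delta F$ whose cross section (1) vanishes for all $\phi\le\phi_0$ and all energies. They can be supported in $x\le x_0$ for any $0<x_0<1$. On any bounded energy range, every strictly positive gluon distribution gives the same azimuthal distribution on $\phi\le\phi_0$ as infinitely many other positive ones.*

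*Proof.* We prescribe the cross section at the unphysical angles $c>1$. Let $h(\ell)$ be real and smooth, with compact support in $\ln4p^2<\ell<\ell_2$. Put $\chi=x_0^\omega\exp(-\omega^{2/3})$. This type of damping factor is familiar from the construction of null solutions of differential equations [15]. Solve the Volterra equation

$$
g(\ell)+\int_0^\infty d\xi\,V_\omega\, g(\ell+\xi)=\chi\,(\partial_\ell-\nu\omega)^2h,\qquad g=0\ \text{ for }\ell\ge\ell_2 .\tag{13}
$$

In the norm $\sup e^{\Lambda\ell}|g|$ on $[\ln v_0,\ell_2]$, Eq. (8) bounds the integral operator by

$$
C\left(\Lambda^{-1}+|\omega|\Lambda^{-2}+6|\omega|^2\Lambda^{-4}\right).
$$

This is at most $1/2$ for $\Lambda=C_1|\omega|^{1/2}$ with $C_1$ large. The solution is therefore analytic for $\mathrm{Re}\,\omega>\omega_0$, and

$$
|g|\le C_2\,x_0^{\mathrm{Re}\,\omega}\,|\omega|^2\exp\left(C_3|\omega|^{1/2}-\tfrac12|\omega|^{2/3}\right).
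$$

Consequently the integral

$$
\delta F(x,k)=\frac1{2\pi ik}\int d\omega\,x^{-\omega}g(\ln k)
$$

converges absolutely on vertical lines and defines a real admissible function. Moving the line to the right shows that it vanishes for $x\ge x_0$.

By (7) and (13), $(\partial_\ell-\nu\omega)^2$ annihilates $w_\omega-n_\omega\chi h$. This difference vanishes for $\ell\ge\ell_2$, so $w_\omega=n_\omega\chi h$ everywhere. Hence the linear map $h\mapsto\delta F$ is injective, and $w_\omega=0$ for $c\le1$. Mellin inversion gives $w=0$ at all energies.

For $s\le s_{max}$ only $x\ge A_*/s_{max}$ enters (1), so $\delta F$ may be cut off at smaller $x$. It then has compact support, and $F+\tau\,\delta F>0$ for all small $\tau$. ∎

### 3.2 Dijets with two cuts

**Theorem 2.** *Let two cuts $p<p'$ satisfy*

$$
p'\cos(\phi_0/2)<p,\qquad p'^2>m^2+Q^2/4 .\tag{14}
$$

*Then the two azimuthal distributions, known for $\phi\le\phi_0$ at all energies, determine an admissible $F(x,\kappa^2)$ for all $x$ and all $\kappa\ge2p\cos(\phi_0/2)$.*

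This is the whole region on which the data depend. If all angles are used, the first condition is automatic for $\phi_0$ near $\pi$, and $f_g$ is fixed at every $\kappa>0$. Same-side dijets correspond to $\phi_0=\pi/2$. With $p=4$ GeV and $p'=5$ GeV they fix $f_g$ for $\kappa\ge4\sqrt2$ GeV, whenever $Q^2+4m^2<100$ GeV$^2$.

The proof shows that a shadow of the cut $p$ is analytic for $\mathrm{Re}\,k>2p^2$. This half-plane contains the line $\mathrm{Re}\,k=2p'^2$, on which a nonanalytic large-$\kappa$ tail of a shadow of $p'$ would produce singularities. Analytic continuation is used in a similar spirit in interior tomography [16].

*Proof.* Let $F$ be the difference of two solutions, and take $\omega$ real and large.

**Step 1: continuation of $F_\omega$.** Let $c_+=\max(0,\cos\phi_0)$. For $c_+<c<1$ the data with cut $p$ give

$$
\int_v^{4p^2}dk\,KF_\omega+J(c)=0,\qquad J(c)=\int_{4p^2}^\infty dk\,KF_\omega .
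$$

By Lemma 1, $J$ is analytic for $\mathrm{Re}\,c>0$. Two derivatives with respect to $v$ give

$$
F_\omega(v)=-\frac1{\hat K(v,c)}\left[\partial_v^2J+\int_v^{4p^2}dk\,(\partial_v^2K)\,F_\omega(k)\right].\tag{15}
$$

Iterate this equation along straight segments ending at $4p^2$. By Lemma 1 the kernel is analytic and locally bounded, so the $n$-th term is locally $O(C^n/n!)$. The sum $\tilde F_\omega$ is analytic for $\mathrm{Re}\,v>2p^2$ and depends analytically on $\omega$. By uniqueness for Volterra equations it equals $F_\omega$ on $(2p^2(1+c_+),4p^2]$.

Apply the same argument to the cut $p'$, in a thin rectangle around the real axis. It shows that $F_\omega$ is real analytic on $(4p'^2\cos^2(\phi_0/2),4p'^2)$. The two intervals overlap by (14). Hence $F_\omega=\tilde F_\omega$ up to $k=4p'^2$.

**Step 2: the equality persists at all larger $k$.** Put $\Delta_\omega=F_\omega-\tilde F_\omega$ for $k\ge4p'^2$. Suppose that

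$$
k_1=\inf\{k\ge4p'^2:\ \Delta_\omega(k)\ne0\text{ for some }\omega\}
$$

is finite. Let $K'$ and $v'$ refer to the cut $p'$, and choose $U>k_1/p'^2$. For real $c$ just below 1,

$$
\int_{k_1}^{p'^2U}dk\,K'\Delta_\omega=-\int_{v'}^{p'^2U}dk\,K'\tilde F_\omega-\int_{p'^2U}^\infty dk\,K'F_\omega .\tag{16}
$$

For $\mathrm{Re}\,c\ge0$ the straight path from $v'$ to $p'^2U$ lies in $\mathrm{Re}\,k\ge2p'^2>2p^2$. By Lemma 1, Eq. (16) thus holds for all $\mathrm{Re}\,c>0$. Moreover, its right side is analytic in a full neighbourhood of

$$
c_1=iy_1,\qquad y_1=\sqrt{k_1/p'^2-1}.
$$

The part $k\ge k_1+\delta$ of the left side is also analytic near $c_1$, for any $\delta>0$. Therefore $\int_{k_1}^{k_1+\delta}dk\,K'\Delta_\omega$ extends analytically from $\mathrm{Re}\,c>0$ to a disc around $c_1$.

We now find the singularity of $K'$ at $(k_1,c_1)$. In the variable $t$, Eq. (5) reads

$$
K'=4k\int_1^{R-c}\frac{t\,dt}{q^2}\,\rho_\omega,\qquad R=\sqrt{k/p'^2-1+c^2}.
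$$

By the proof of Lemma 1, only the upper endpoint can be singular. There $R=0$, $t=-c_1$, $a=p'^2$ and $b=p'^2-k_1$.

The function $\rho_\omega$ continues analytically to this point. By (14), $0<D_1<2p'^2$ and $D_2=D_1-k_1<0$, so $H$ is regular. The concave function $\bar za+zb+\varepsilon^2$ is positive at $z=0$ and negative at $z=1$. It thus has one simple zero, with negative slope. By (6) it is approached from the lower half-plane. A small upward deformation of the $z$ contour avoids the zero and provides the continuation.

Call the resulting value $\rho_\omega^*$. It is analytic for $\mathrm{Re}\,\omega>-1$, and

$$
\rho_0^*=-\int_0^1dz\,\frac{k_1^2}{(D_1D_2)^2}\left[PD_1\left(1-\frac{D_1}{k_1}\right)-B\right]<0 .
$$

The sign follows from $k_1\ge4p'^2$, $D_1<2p'^2$ and (2), which give

$$
PD_1\left(1-\frac{D_1}{k_1}\right)>\frac12(D_1-p'^2)=\frac{\varepsilon^2}2\ge B .
$$

So $\rho_\omega^*\ne0$ outside a discrete set of $\omega$. Fix such an $\omega$.

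Separating even and odd powers of $R$ in the $t$ integral gives

$$
K'=K_0(k,c)+R\,K_1(k,c),
$$

with $K_0,K_1$ analytic near $(k_1,c_1)$ and $K_1(k_1,c_1)=-4c_1p'^4\rho_\omega^*/k_1\ne0$.

For small $\delta$, the function $\int_{k_1}^{k_1+\delta}dk\,RK_1\Delta_\omega$ is analytic in a disc around $c_1$ slit along $c=iy$, $y\ge y_1$. On the right half of the disc it agrees with a function analytic in the whole disc. Its jump across the slit must therefore vanish. With $k'=p'^2(1+y^2)$ this says

$$
\int_{k_1}^{k'}dk\,\sqrt{k'-k}\;K_1(k,iy)\,\Delta_\omega(k)=0\tag{17}
$$

for all $k'$ slightly above $k_1$.

Multiply (17) by $(k''-k')^{-1/2}$ and integrate over $k_1<k'<k''$. The new kernel is $(k''-k)L(k,k'')$, where $L$ is smooth and equals $\pi K_1/2\ne0$ on the diagonal. Two derivatives in $k''$ give a homogeneous Volterra equation of the second kind. Hence $\Delta_\omega=0$ on some interval $[k_1,k_1+\delta(\omega)]$.

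Uncountably many $\omega$ share a common positive lower bound for $\delta(\omega)$. By analyticity in $\omega$, $\Delta_\omega$ vanishes on one such interval for all $\omega$. This contradicts the definition of $k_1$. Thus $F_\omega=\tilde F_\omega$ for all $k\ge4p^2$.

**Step 3: an analytic shadow vanishes.** By Step 2 and Lemma 1, $w_\omega(c)$ for the cut $p$ is real analytic for all $c>c_+$. It vanishes for $c<1$, and hence also for $c\ge1$. The left side of (7) is therefore zero for all $\ell\ge\ln v_0$.

Admissibility makes $\sup e^{-(N+1)\ell}|g|$ finite. In this norm, by (8), the integral operator in (7) is $O(1/\omega)$ as $\omega\to+\infty$. So $F_\omega=0$ for all sufficiently large real $\omega$. Uniqueness of the Mellin transform gives $F=0$. ∎

In the leading $\ln(1/x)$ approximation $x_g$ is frozen, and $w$ is given by (4) with $\omega=0$. Both theorems then hold at a single energy for distributions that vanish beyond some maximal $\kappa$. Shadows are obtained by prescribing $w$ at $c>1$ and solving the twice differentiated Eq. (4). With two cuts, Steps 1 and 2 apply because $\rho_0^*\ne0$. The function $\tilde F$ vanishes at large $k$, hence identically, and (15) gives $F=0$ down to $v_0$.

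### 3.3 Explicit inversion in real photoproduction

Now let $Q^2=m=0$ and keep $x_g=x$ fixed. This covers the frozen-$x_g$ approximation. It is also exact for $\int(ds/s)\,d\sigma/d\phi\,d\ln x_g$, because the $s$ integral removes the constraint (3). We assume that $F$ is continuous and $O(k^{-1-\delta})$ at large $k$, for some $\delta>0$.

Here $\rho_0=2k/(3ab)$, and (5) is elementary:

$$
w=\frac83\int_v^\infty dk\,F(x,k)\,\ln(R-c),\qquad R=\sqrt{k/p^2-1+c^2}.\tag{18}
$$

**Theorem 3.** *For $0<\phi<\pi$ and $\kappa=2p\cos(\phi/2)$,*

$$
\boxed{\;\alpha_sf_g(x,\kappa^2)=\frac{3\kappa^2}{4\alpha_{em}\sum_fe_f^2}\left[\frac{\partial^2}{\partial\phi^2}-\cot\phi\,\frac{\partial^2}{\partial\phi\,\partial\ln p}\right]\frac{d\sigma}{d\phi}\;}\tag{19}
$$

*Proof.* Let $I=3w/8$. Since $R=1+c$ at $k=v$,

$$
\partial_cI=-\int_v^\infty\frac{F\,dk}R,\qquad
\partial_c^2I=\frac{2p^2F(v)}{1+c}+c\int_v^\infty\frac{F\,dk}{R^3},\tag{20}
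$$

$$
p\,\partial_p\partial_cI=4p^2F(v)-\int_v^\infty\frac k{p^2}\,\frac{F\,dk}{R^3}.
$$

The operator in (19) equals $(1-c^2)\partial_c^2-c\,\partial_c+c\,p\,\partial_p\partial_c$. Under the integral it produces $cFR^{-3}(1-c^2+R^2-k/p^2)=0$. The boundary terms add up to $vF(v)$. The definition of $F$ in (1) gives (19). ∎

At $\phi=\pi/2$ the derivative with respect to the cut drops out. Thus one cut does fix $f_g$ at $\kappa=\sqrt2\,p$, through the curvature of the azimuthal distribution. There is also a version without derivatives. Since $(R-c)(R+c)=k/p^2-1$, for $0<c<1$ we have

$$
w(c)+w(-c)-2w(0)=\frac83\left[\int_{2p^2(1-c)}^{2p^2}\!dk\,F\ln(R+c)+\int_{2p^2}^{2p^2(1+c)}\!dk\,F\ln\frac1{R-c}\right].\tag{21}
$$

Both weights are nonnegative. Three angles therefore measure the gluon density in a finite window of $\kappa$, with no contribution from softer or harder gluons.

As a check, take the asymptotic BFKL form $f_g\propto\kappa$ at fixed coupling, that is $F=k^{-3/2}$. Integration of (18) by parts gives

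$$
I=\frac2p\int_1^\infty\frac{dt}{t\sqrt{1+t^2+2tc}}=\frac2p\ln\left(1+\frac1{\cos(\phi/2)}\right).
$$

The operator in (19) turns this into $1/[2p\cos(\phi/2)]=vF(v)$, as it should.

Eq. (20) also sharpens the earlier results in this case. Define

$$
\langle F\rangle_v=\frac{1+c}{2p^2}\int_v^\infty\frac{F\,dk}{R^3},
$$

which is an average with a positive weight of total mass one.

* A one-cut shadow obeys $\delta F(v)=-c\langle\delta F\rangle_v$ for $|c|<1$. So $|\delta F|$ never exceeds its maximum over $k\ge4p^2$. The shadows extend to all $\phi<\pi$ with $\alpha_s\delta f_g=O(\kappa^4)$, and they leave the total dijet rate unchanged too.
* With two cuts no maximal $\kappa$ is needed. Steps 1 and 2 apply because $K=O(\ln k)$, and they give $w=0$ for all $c\ge\cos\phi_0$. For $G(k)=\int_k^\infty F$, integration by parts turns $\partial_cI=0$ into $G(v)=\langle G\rangle_v$. As $G\to0$ at infinity, $|G|$ cannot attain a positive maximum. Hence $F=0$.

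We turn finally to the same-side fraction $S=\int_0^{\pi/2}w\,d\phi\big/\int_0^\pi w\,d\phi$.

**Theorem 4.** *Let $f_g>0$, with finite dijet rates. If $F(x',k)/F(x,k)$ is nondecreasing in $k$, then $w(x')/w(x)$ is nonincreasing in $\phi$, and $S(x')\ge S(x)$ for every cut.*

*Proof.* We use the standard monotone-ratio argument [17]. For the kernel in (18),

$$
-\partial_c\ln K=\frac1{R\ln(R-c)},
$$

which decreases with $k$. So for $c_2>c_1$ the ratio $K(k,c_2)/K(k,c_1)$, set to zero below the threshold of $c_2$, is nondecreasing in $k$.

The quantity $w(x')/w(x)$ is the mean of $F(x',k)/F(x,k)$ with weight $K(k,c)F(x,k)$. By Chebyshev's integral inequality, multiplying the weight by a nondecreasing function cannot lower this mean. Hence the ratio is nondecreasing in $c$. Comparing its values on the two sides of $\phi=\pi/2$ gives the claim for $S$. ∎

At fixed $x_g$, the rise of $S$ predicted in Ref. [3] thus occurs whenever the effective intercept $\partial\ln F/\partial\ln(1/x)$ increases with $\kappa$.

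## 4 Conclusions

We have found when dijet azimuthal correlations determine the unintegrated gluon distribution. One jet cut leaves infinitely many shadow distributions, so a fit to such data alone owes its uniqueness to the parametrization. Two cuts obeying (14) remove every shadow, with the exact kinematics of $x_g$ included. For massless quarks in real photoproduction, Eqs. (19) and (21) give the gluon distribution directly.

The photoproduction formula of Ref. [7], for jets harder than the saturation scale, has the same off-shell matrix element. Within that framework our real-photon results apply to the Weizsäcker-Williams distribution of a proton or a nucleus.

All statements concern the leading-order parton-level cross section (1). They do not include rapidity cuts, jet algorithms, resolved photons or a Sudakov dependence of $f_g$ on the hard scale. Theorem 2 uses exact data at all energies and gives no estimate of the sensitivity to experimental errors. The three-angle relation (21) needs no analytic continuation and is the most direct one to apply to data.
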